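\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defins}[prop]{Definitions}
\newtheorem{remark}[prop]{Remark}

\newcommand{\EE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\veps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\title[A short proof for very sparse matrix completion]{A short proof of the detection threshold in very sparse matrix completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P$ be a real symmetric $n\times n$ matrix with delocalized eigenvectors, and let $A$ be obtained by keeping each entry of $P$ independently with probability $d/n$ and rescaling. Bordenave, Coste and Nadakuditi proved that, even for bounded $d$, the eigenvalues of $P$ above an explicit threshold reappear as the only outliers of $A$, and they computed the overlaps of the corresponding eigenvectors.

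We give a short, self-contained proof of their theorem, including its error terms and its probability bound. The idea is that the generating function of the walks with at most one cycle is an approximate inverse of $I-(A-P)/z$, with an error which is small in Frobenius norm by a second moment computation. All the probabilistic estimates come from one counting lemma about a bounded number of walks.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and overview}

Let $P$ be a real symmetric matrix of size $n$, written in a real orthonormal basis of eigenvectors as
\[
P=\sum_{k=1}^n\mu_k\varphi_k\varphi_k^*,\qquad |\mu_1|\geq\dots\geq|\mu_n|.
\]
Given $1<d\leq n$, let $M$ be an $n\times n$ matrix of independent Bernoulli variables with mean $d/n$. The \emph{observed matrix} and the \emph{noise} are
\[
A=\frac nd\,P\odot M\qquad\text{and}\qquad W=A-P,
\]
where $\odot$ is the entrywise product. The entries of $W$ are independent and centered. In particular $A$ is not symmetric.

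What does the spectrum of $A$ retain of $P$ when only a bounded number of entries per row are seen? Bordenave, Coste and Nadakuditi answered this question in \cite[Theorem 2.3]{BCN}. There is a threshold $\vartheta$ such that each eigenvalue $\mu_i$ with $|\mu_i|>\vartheta$ produces an eigenvalue of $A$ close to $\mu_i$, whose eigenvector has an explicit overlap with $\varphi_i$. The rest of the spectrum lies in a disc of radius close to $\vartheta$. Their results on rectangular matrices and on matrix completion are derived from this theorem. Our purpose is to give it a simple proof.

\subsection{Informal description of the proof}

Outliers are classically located with the resolvent $G(z)=(I-W/z)^{-1}$ of the noise. The entries of the Neumann series $\sum_k z^{-k}W^k$ are sums over all walks. For bounded $d$ their moments are spoiled by rare dense subgraphs, called tangles.

We therefore guess the inverse instead of expanding it. Let $R_k$ be the part of $W^k$ coming from walks with at most one cycle. Adding a step to such a walk either preserves this property or creates a second cycle, so that $WR_{k-1}=R_k+T_k$, where $T_k$ is a sum over walks with two cycles. Up to a negligible truncation term,
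\[
\Big(I-\frac Wz\Big)\sum_k z^{-k}R_k=I-\sum_k z^{-k}T_k .
\]
In $\EE\|T_k\|_F^2$, the starting point of the walks gives a factor $n$ and each cycle costs a factor $1/n$. The right-hand side is thus close to $I$ for $|z|>\vartheta$. This proves that $G(z)$ exists, and it gives an explicit approximation of $G(z)$ from which the outliers and their eigenvectors can be read off.

\subsection{Roadmap of the paper}

The theorem is stated in Section \ref{sec:results}. Section \ref{sec:related} compares our argument with earlier ones and is followed by the references. The proof occupies Sections \ref{sec:perturbation} to \ref{sec:counting} and relies on no result from the literature. Section \ref{sec:perturbation} contains a deterministic lemma. Section \ref{sec:proof} deduces the theorem from estimates on $G(z)$. Section \ref{sec:inverse} obtains these estimates from moment bounds on $R_k$ and $T_k$, which are proved in Section \ref{sec:counting}.

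\subsection{Notation and convention}

We write $[n]=\{1,\dots,n\}$, $\one$ for the all-ones vector, $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. Scalar products are linear in their second argument. The constants in $O(\cdot)$ are universal, and $X\lesssim Y$ means that $X\leq(\ln n)^CY$ for a universal constant $C$. In all probabilistic arguments we assume that $n$ exceeds a universal constant. This loses nothing, since a statement made with probability $1-cn^{-1/4}$ is void for $n<c^4$.

\section{Detailed results}\label{sec:results}

\subsection{Main result}

The parameters are those of \cite{BCN}.

\begin{defins}[complexity parameters]
The \emph{amplitude} of $P$ is $L=n\max_{x,y}|P_{xy}|$ and its \emph{stable rank} is $r=\|P\|_F^2/\|P\|^2$. An \emph{incoherence parameter} is any $b\geq1$ such that $\max_x|\varphi_k(x)|\leq b/\sqrt n$ whenever $\mu_k\neq0$.
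\end{defins}

\begin{defins}[detection parameters]
Set $Q_{xy}=nP_{xy}^2$ and $\rho=\|Q\|$. A \emph{detection threshold} is any positive number
\[
\vartheta\geq\max\Big\{\sqrt{\rho/d},\;L/d\Big\}.
\]
Let $r_0$ be the number of indices $i$ with $|\mu_i|>\vartheta$, and let $\ell=\lfloor\frac18\log_{2d}n\rfloor$. When $r_0\geq1$, set $\tau_0=\vartheta/|\mu_{r_0}|$ and, for $i,j\in[r_0]$,
\[
\tau_{i,\ell}=1-\min_{k\in[n]\setminus\{i\}}\big|1-(\mu_k/\mu_i)^\ell\big|,\qquad
\Gamma_{i,j}=\sum_{s=0}^\ell\frac{\langle\one,Q^s(\varphi_i\odot\varphi_j)\rangle}{(\mu_i\mu_jd)^s},\qquad
\gamma_i=\Gamma_{i,i}.
\]
\end{defins}

Since $Q^s\one$ has nonnegative entries, we have $\gamma_i\geq1$, and $|\Gamma_{i,j}|\leq\sqrt{\gamma_i\gamma_j}$ by the Cauchy--Schwarz inequality.

\begin{theorem}[Bordenave, Coste and Nadakuditi]\label{thm:main}
There is a universal constant $c\geq1$ with the following property. If $r_0\geq 1$ and
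\begin{equation}\label{eq:hyp}
C_0:=c\,r\,r_0^4\,b^{44}(\ln n)^{16}\leq\tau_0^{-\ell},
\end{equation}
then the following holds with probability greater than $1-cn^{-1/4}$.

\smallskip
\emph{1) Eigenvalues.} The $r_0$ eigenvalues of $A$ of largest modulus can be labelled $\lambda_1,\dots,\lambda_{r_0}$ so that
\begin{equation}\label{eq:eigenvalues}
|\lambda_i-\mu_i|\leq C_0\,|\vartheta/\mu_i|^\ell\,|\mu_i|.
\end{equation}
The remaining eigenvalues have modulus less than $C_0^{1/\ell}\vartheta$.

\smallskip
\emph{2) Eigenvectors.} Let $\psi_i,\psi_i'$ be unit right and left eigenvectors for $\lambda_i$, with $\langle\psi_i,\psi_i'\rangle\geq0$. For all $i,j\in[r_0]$ and all $k$ with $\mu_k\neq0$,
\begin{align}
\Big||\langle\psi_i,\varphi_k\rangle|-\frac{\delta_{i,k}}{\sqrt{\gamma_i}}\Big|&\leq\frac{C_0\tau_0^\ell}{1-\tau_{i,\ell}},\label{eq:vec1}\\
\Big||\langle\psi_i,\psi_j\rangle|-\frac{|\Gamma_{i,j}|}{\sqrt{\gamma_i\gamma_j}}\Big|&\leq\frac{C_0\tau_0^\ell}{\sqrt{(1-\tau_{i,\ell})(1-\tau_{j,\ell})}},\label{eq:vec2}\\
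\Big|\langle\psi_i,\psi_j'\rangle-\frac{\delta_{i,j}}{\gamma_i}\Big|&\leq\frac{C_0\tau_0^\ell}{1-\tau_{i,\ell}}.\label{eq:vec3}
\end{align}
The left eigenvectors also satisfy \eqref{eq:vec1} and \eqref{eq:vec2}.
\end{theorem}

All the parameters may depend on $n$, and the rank of $P$ is arbitrary.

\begin{remark}
Three misprints in the arXiv statement of \cite[Theorem 2.3]{BCN} are corrected here. The formula for $\Gamma_{i,j}$ is the one used in the proof given there, and the index $j$ is restored in the denominator of \eqref{eq:vec2} and in the scalar product of \eqref{eq:vec3}. The condition $r_0\geq1$ is implicit there in the definition of $\tau_0$. The bound \eqref{eq:vec1} is stated there for $k\leq r$, which implies $\mu_k\neq0$.
\end{remark}

For the eigenvalues the proof gives more, and it also covers the case $r_0=0$.

\begin{prop}\label{prop:sharp}
Assume that $b\sqrt d\leq n^{1/15}$ and that $|\mu_i|\geq(1+2/\ln n)\vartheta$ for all $i\in[r_0]$. With probability greater than $1-cn^{-1/4}$, for a universal $c$, the matrix $A$ has exactly $r_0$ eigenvalues of modulus at least $(1+1/\ln n)\vartheta$, and they can be labelled so that $|\lambda_i-\mu_i|\leq2r_0n^{-1/6}\vartheta$.
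\end{prop}

\subsection{The example of Erd\H{o}s--R\'enyi graphs}

Take $P=\one\one^*/n$ and fix $d>1$, so that $M=dA$ is the adjacency matrix of a directed Erd\H{o}s--R\'enyi graph. Here $L=\rho=b=1$, and we may take $\vartheta=1/\sqrt d$. With high probability $M$ has one eigenvalue within $2\sqrt d\,n^{-1/6}$ of $d$, and all the others have modulus less than $(1+1/\ln n)\sqrt d$. The overlap of the top eigenvector with $\one/\sqrt n$ tends to $\sqrt{1-1/d}$. Coste and Zhu \cite{CZ} recently showed that the radius $\sqrt d$ is optimal.

\section{Related work}\label{sec:related}

\subsection{The high trace method}

The proof in \cite{BCN} follows a strategy of Massouli\'e \cite{Mas} and of Bordenave, Lelarge and Massouli\'e \cite{BLM}. It approximates $A^\ell$ by a matrix of rank $r_0$. The candidate eigenvectors are analysed through a coupling with Galton--Watson trees, martingales on these trees, and concentration inequalities for local functionals of the graph. The remainder is bounded through a telescopic decomposition of $A^\ell$ and two trace computations of order $\ln n/\ln\ln n$. A perturbation theorem for non-normal matrices, applied to two coprime powers, then leads back to $A$. The extensions \cite{SM,CS,FSZ} follow the same line, and we know of no proof of Theorem \ref{thm:main} by another route.

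Of these steps we keep only a weak bound on $\|R_k\|$, for which a trace of fixed order is enough. The rest is replaced by the identity \eqref{eq:parametrix} and by Lemma \ref{lem:perturbation}. We never need to know that the random graph is tangle-free or locally a tree.

Several ingredients are borrowed. Tangles were introduced by Friedman \cite{Fri}, and the restriction to walks with at most one cycle comes from \cite{MNS,BLM}. Our $R_k$ is the matrix $\underline A^{(k)}$ of \cite{BCN}, used for longer walks. Lemma \ref{lem:count} is a cruder relative of the path counts of \cite{FK,BLM,BCN}, and Lemma \ref{lem:variance} is a variant of the bounds on powers of $Q$ in \cite{BCN}. Second moments of centered sums over self-avoiding walks are used in \cite{MNS,HS}. Adding one step to a constrained walk and collecting the defect is also how the lace expansion \cite{BS} can be started. What we have not seen elsewhere is the use of $\sum_kz^{-k}R_k$ as an approximate inverse with an error small in Frobenius norm.

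\subsection{Characteristic polynomials}

The shortest known arguments for statements of this kind use the convergence of $\det(I-zA)$, after Bordenave, Chafa\"i and Garc\'ia-Zelada \cite{BCG}. In this way Coste \cite{Cos} reproved the eigenvalue part of the theorem for Erd\H{o}s--R\'enyi digraphs, without rates. Hachem and Louvaris \cite{HL} bounded the spectral radius of centered matrices with a variance profile. Han \cite{Han} treated deformations of sparse digraphs having finitely many nonzero entries. Hachem, Louvaris and Najim \cite{HLN} treated finite rank deformations when the degree tends to infinity, and eigenvectors in rank one when it is much larger than $\ln^9n$. Mohanty and Rajaraman \cite{MR} count outliers by Jensen's formula. These works do not give the overlaps at bounded degree, nor the quantitative bounds of Theorem \ref{thm:main}.

\subsection{Outliers of perturbed matrices}

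Locating outliers as the zeros of $\det(I-G(z)P/z)$ is a standard method; see Benaych-Georges and Nadakuditi \cite{BGN}, and Tao \cite{Tao} for non-Hermitian matrices. Chen, Cheng and Fan \cite{CCF} used the Neumann series for matrix completion when $d$ is at least logarithmic. Lemma \ref{lem:perturbation} is a quantitative form of this method which needs no bound on the rank.

\section{A deterministic perturbation lemma}\label{sec:perturbation}

In this section $W$ is any real matrix, $A=P+W$ and $G(z)=(I-W/z)^{-1}$. We write $\Delta_i=\min_{k\neq i}|\mu_i-\mu_k|$.

\begin{lem}\label{lem:perturbation}
Let $a,N\geq1$, $\eta>0$ and $\delta=N\eta$. Assume that $|\mu_i|>a+\delta$ for $i\leq r_0$ and $|\mu_i|<a-\delta$ for $i>r_0$. Assume also that $W$ has no eigenvalue in $\Omega=\{z\in\mathbb C:|z|\geq a\}$, and that on $\Omega$
\[
\|G(z)\|\leq N,\qquad\|P(G(z)-I)P\|\leq\eta .
\]
Then $A$ has exactly $r_0$ eigenvalues in $\Omega$, and they can be labelled so that $|\lambda_i-\mu_i|\leq2r_0\delta$.

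If moreover $i\in[r_0]$ and $\Delta_i>2\delta$, then $\lambda_i$ is the only eigenvalue of $A$ within distance $\delta$ of $\mu_i$. It is real and simple, and it has a unit right eigenvector $\psi_i$ such that
\[
\Big|\psi_i-\frac{u_i}{|u_i|}\Big|\leq\frac{3\delta}{\Delta_i},\qquad\text{where }u_i=G(\lambda_i)\varphi_i .
\]
\end{lem}

\begin{proof}
For $t\in[0,1]$, set $G_t=(1-t)I+tG$ and $f_t(z)=\det(I-G_t(z)P/z)$. Then
\[
f_0(z)=\det(I-P/z),\qquad f_1(z)=\det G(z)\,\det(I-A/z).
\]
Suppose that $f_t(z)=0$ with $z\in\Omega$. There is a unit vector $\psi$ such that $\psi=G_t(z)y$, where $y=P\psi/z$. It follows that $|y|\geq1/N$ and
\begin{equation}\label{eq:quasi}
|(z-P)y|=|P(\psi-y)|=\frac t{|z|}\,\big|P(G(z)-I)P\psi\big|\leq\eta .
\end{equation}
As $P$ is symmetric, $z$ is within $N\eta=\delta$ of an eigenvalue of $P$. So the zeros of $f_t$ in $\Omega$ stay in the union of the closed discs of radius $\delta$ around $\mu_1,\dots,\mu_{r_0}$, which lies in the interior of $\Omega$. By the argument principle, the number of zeros in each connected component of this union does not depend on $t$. The components have diameter at most $2r_0\delta$, and the first claim follows by comparing $t=0$ with $t=1$.

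If $\Delta_i>2\delta$, the disc around $\mu_i$ is a component. It contains a single eigenvalue $\lambda_i$, counted with multiplicity, which is real because $A$ is real. Apply \eqref{eq:quasi} with $t=1$, $z=\lambda_i$ and a real unit eigenvector $\psi$. Write $y=\alpha\varphi_i+y^\perp$ with $y^\perp\perp\varphi_i$. Since $|\lambda_i-\mu_k|\geq\Delta_i/2$ for $k\neq i$, we get $|y^\perp|\leq2\eta/\Delta_i$, whence $|\psi-\alpha u_i|\leq2\delta/\Delta_i$. The angle $\theta\in[0,\pi/2]$ between the lines spanned by $\psi$ and $u_i$ thus satisfies $\sin\theta\leq2\delta/\Delta_i$, and one of $\pm\psi$ is within $\sqrt2\sin\theta$ of $u_i/|u_i|$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Notation and consequences of incoherence}

The statements are invariant under a common rescaling of $P$ and $\vartheta$, so \emph{we assume from now on that $\vartheta=1$}. We set
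\[
S=Q/d,\qquad\omega=b\sqrt d,\qquad\veps=1/\ln n,\qquad\Omega=\{z\in\mathbb C:|z|\geq1+\veps\},
\]
and, for $i,j\in[r_0]$ and $|w|>1$,
\[
a_{ij}(s)=\langle\one,S^s(\varphi_i\odot\varphi_j)\rangle,\qquad F_{ij}(w)=\sum_{s\geq0}a_{ij}(s)w^{-s}.
\]
The definition of the threshold gives $L\leq d$ and $\rho\leq d$. Hence
\begin{equation}\label{eq:basic}
|W_{xy}|\leq1,\qquad\EE W_{xy}^2=(1-d/n)S_{xy},\qquad S_{xy}\leq d/n,\qquad\|S\|\leq1,
\end{equation}
and, since $\|P\|_F^2=\langle\one,Q\one\rangle/n\leq\rho$,
\begin{equation}\label{eq:frob}
r_0\leq\|P\|_F^2\leq d.
\end{equation}

\begin{lem}\label{lem:variance}
For all $t\geq0$, $x,y\in[n]$ and $i,j\in[r_0]$,
\[
(S^t\one)(x)\leq\omega,\qquad(S^{t+1})_{xy}\leq\omega^3/n,\qquad|a_{ij}(t)|\leq b.
\]
\end{lem}

\begin{proof}
By \eqref{eq:frob}, the row $x$ of $S$ has sum $(n/d)\sum_k\mu_k^2\varphi_k(x)^2\leq b^2$. Its entries are at most $d/n$, so its Euclidean norm is at most $\omega/\sqrt n$. For $t\geq1$, $(S^t\one)(x)$ is the scalar product of this row with $S^{t-1}\one$, whose norm is at most $\sqrt n$. This gives the first bound, which is trivial for $t=0$. The second follows because the entries of $S$ are at most $\omega^2/n$. Finally $|a_{ij}(t)|\leq\sqrt n\,|\varphi_i\odot\varphi_j|\leq b$.
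\end{proof}

\subsection{The resolvent of the noise}

All the randomness is handled by the next theorem, which is proved in Sections \ref{sec:inverse} and \ref{sec:counting}.

\begin{theorem}\label{thm:resolvent}
Assume that $\omega\leq n^{1/15}$ and that $n$ is large enough. With probability at least $1-5n^{-1/4}$, the matrix $W$ has no eigenvalue in $\Omega$ and, for all $z\in\Omega$, $i\in[r_0]$ and $k$ with $\mu_k\neq0$,
\begin{gather}
\|G(z)\|\leq n^{1/12},\qquad\|P(G(z)-I)P\|\leq n^{-1/4},\label{eq:G1}\\
|\langle\varphi_k,G(z)\varphi_i\rangle-\delta_{i,k}|\leq n^{-1/4}.\label{eq:G2}
\end{gather}
On the same event, for all real $z,z'\in\Omega$ and $i,j\in[r_0]$,
\begin{equation}\label{eq:G3}
|\langle G(z)\varphi_i,G(z')\varphi_j\rangle-F_{ij}(zz')|\leq n^{-1/10}.
\end{equation}
\end{theorem}

Since $P$ is symmetric, $W^*$ has the same law as $W$. In the rest of this section we work on the event, of probability at least $1-10n^{-1/4}$, where these conclusions hold for both $W$ and $W^*$.

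\subsection{Eigenvalues}

Under the assumptions of Proposition \ref{prop:sharp}, the bounds \eqref{eq:G1} allow us to apply Lemma \ref{lem:perturbation} with
\[
a=1+\veps,\qquad N=n^{1/12},\qquad\eta=n^{-1/4},\qquad\delta=n^{-1/6}.
\]
This proves Proposition \ref{prop:sharp}.

Now assume \eqref{eq:hyp}, and set $\beta=\tau_0^\ell$. By \eqref{eq:frob} and the definition of $\ell$, for every $i\in[r_0]$,
\begin{equation}\label{eq:chain}
C_0\leq\beta^{-1}\leq|\mu_i|^\ell\leq d^{\ell/2}\leq n^{1/16}.
\end{equation}
As $C_0\geq e$, this forces $\ell\geq1$. Hence $\sqrt d\leq n^{1/16}$ and $b^{44}\leq n^{1/16}$, so that $\omega\leq n^{1/15}$. Moreover $\ell\leq\frac15\ln n$, and therefore
\begin{equation}\label{eq:gap}
|\mu_{r_0}|\geq C_0^{1/\ell}\geq1+5\veps .
\end{equation}
The assumptions of Proposition \ref{prop:sharp} are thus satisfied. By \eqref{eq:chain}, we have $2r_0n^{-1/6}\leq C_0|\mu_i|^{-\ell}$, which gives \eqref{eq:eigenvalues}. The other eigenvalues have modulus less than $1+\veps\leq C_0^{1/\ell}$.

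\subsection{Eigenvectors}

Set $h_i=1-\tau_{i,\ell}$. We first check that
\begin{equation}\label{eq:h}
h_i\leq2\qquad\text{and}\qquad h_i\leq2\ell\Delta_i .
\end{equation}
For the first bound, take $k=n>r_0$ in the definition of $\tau_{i,\ell}$. It implies the second when $\ell\Delta_i\geq1$. Otherwise, $|\mu_i|>1$ gives $h_i\leq(1+\Delta_i)^\ell-1\leq2\ell\Delta_i$.

The left-hand sides of \eqref{eq:vec1}--\eqref{eq:vec3} are at most $1$, and the right-hand sides exceed $1$ if $h_i\leq\beta^2$. We may thus assume that $h_i>\beta^2\geq n^{-1/8}$, and the same for $h_j$ when proving \eqref{eq:vec2}. Then $\Delta_i>2\delta$, and the second part of Lemma \ref{lem:perturbation} applies to $A$ and to $A^*$. Set $u_i=G(\lambda_i)\varphi_i$ and $u_i'=G(\lambda_i)^*\varphi_i$. Up to phases, $\psi_i$ and $\psi_i'$ differ from $u_i/|u_i|$ and $u_i'/|u_i'|$ by at most
\begin{equation}\label{eq:close}
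\frac{3\delta}{\Delta_i}\leq\frac{6\ell\delta}{h_i}\leq\frac{\beta^2}{h_i}\leq\frac{\beta}{\sqrt{h_i}} .
\end{equation}
We claim that
\begin{equation}\label{eq:three}
\langle u_i,\varphi_k\rangle=\delta_{i,k}+O(\beta),\qquad
\langle u_i,u_j\rangle=\Gamma_{i,j}+O(\beta),\qquad
\langle u_i',u_i\rangle=1+O(\beta).
\end{equation}
Recall that $\beta\geq n^{-1/16}$. The first estimate follows from \eqref{eq:G2}. The second follows from \eqref{eq:G3}, because Lemma \ref{lem:variance}, \eqref{eq:chain} and \eqref{eq:gap} give
\begin{align*}
|F_{ij}(\lambda_i\lambda_j)-F_{ij}(\mu_i\mu_j)|&\leq2b\delta\sum_{s\geq1}s(1+\veps)^{-2s}\leq2b\delta(\ln n)^2\leq\beta,\\
|F_{ij}(\mu_i\mu_j)-\Gamma_{i,j}|&\leq b\sum_{s>\ell}\tau_0^{2s}\leq b\beta^2\ln n\leq C_0\beta^2\leq\beta .
\end{align*}
For the third, let $f(z)=\langle\varphi_i,G(z)\varphi_i\rangle-1$. The identity $G^2=G-z\,\mathrm dG/\mathrm dz$ gives
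\[
\langle u_i',u_i\rangle=\langle\varphi_i,G(\lambda_i)^2\varphi_i\rangle=1+f(\lambda_i)-\lambda_if'(\lambda_i).
\]
By \eqref{eq:G1}, $|f|\leq\eta/\mu_i^2$ on $\Omega$, which contains the disc of radius $\veps$ around $\lambda_i$. Cauchy's estimate yields $|\lambda_if'(\lambda_i)|\leq2\eta/\veps\leq\beta$. This proves \eqref{eq:three}. The first two estimates hold for the vectors $u_i'$ by the same argument applied to $W^*$.

Since $\gamma_i\geq1$ and $\beta\leq1/C_0$ is small, both $|u_i|$ and $|u_i'|$ equal $\sqrt{\gamma_i}\,(1+O(\beta))$. After normalization of the vectors, the three scalar products in \eqref{eq:three} are therefore
\[
\frac{\delta_{i,k}}{\sqrt{\gamma_i}}+O(\beta),\qquad\frac{\Gamma_{i,j}}{\sqrt{\gamma_i\gamma_j}}+O(\beta),\qquad\frac1{\gamma_i}+O(\beta).
\]
By \eqref{eq:close} and $h_i,h_j\leq2$, the left-hand side of \eqref{eq:vec2} is $O(\beta/\sqrt{h_ih_j})$, while those of \eqref{eq:vec1} and of \eqref{eq:vec3} for $j=i$ are $O(\beta/h_i)$. The same holds for the left eigenvectors. For $j\neq i$ we have $\lambda_j\neq\lambda_i$, so $\langle\psi_i,\psi_j'\rangle=0$. Taking $c$ large enough, $C_0\geq c$ absorbs the constants, and Theorem \ref{thm:main} is proved.\qed

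\section{An approximate inverse: proof of Theorem \ref{thm:resolvent}}\label{sec:inverse}

From now on we only assume that $\vartheta=1$ and $\omega\leq n^{1/15}$. Let $K=\lceil4(\ln n)^2\rceil$, so that $|z|^{-K}\leq n^{-2}$ on $\Omega$.

\subsection{Tangle-free walks}

A \emph{walk} of length $k\geq0$ is any sequence $\pi=(x_0,\dots,x_k)$ in $[n]$. Its \emph{steps} are the ordered pairs $(x_{t-1},x_t)$, and we set $W_\pi=\prod_{t=1}^kW_{x_{t-1}x_t}$. A \emph{path} is a walk with distinct vertices.

The \emph{graph} of a family of walks is the undirected multigraph on the visited vertices with one edge for each distinct ordered pair used as a step. Thus $(x,x)$ gives a loop, while $(x,y)$ and $(y,x)$ give two parallel edges. The \emph{genus} of a connected multigraph is its number of edges minus its number of vertices plus one. It counts independent cycles, so it can only decrease when passing to a connected subgraph. The genus of the graph of a single walk is the number of times the walk takes a new step to a vertex already visited.

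A walk is \emph{tangle-free} if its graph has genus at most $1$, and \emph{tangled} otherwise. Define matrices $R_k$ and $T_k$ by summing over walks $\pi=(x_0,\dots,x_k)$ from $x$ to $y$:
\[
(R_k)_{xy}=\sum_{\pi\text{ tangle-free}}W_\pi,\qquad\qquad
(T_k)_{xy}=\sum_{\substack{\pi\text{ tangled}\\(x_1,\dots,x_k)\text{ tangle-free}}}W_\pi .
\]
We have $R_0=I$. For $k\geq1$, the entries of $WR_{k-1}$ are the sums over all the walks such that $(x_1,\dots,x_k)$ is tangle-free, so $WR_{k-1}=R_k+T_k$. Summing over $k$ gives the identity
\begin{equation}\label{eq:parametrix}
\Big(I-\frac Wz\Big)R(z)=I-T(z),
\end{equation}
where
\[
R(z)=\sum_{k=0}^{K-1}z^{-k}R_k,\qquad T(z)=\sum_{k=1}^Kz^{-k}T_k+z^{-K}R_K .
\]

The following moment bounds are proved in Section \ref{sec:counting}. The exponent $100$ only needs to be a large even constant.

\begin{prop}\label{prop:moments}
For all $1\leq k\leq K$, $0\leq s,t\leq K$ and deterministic $u,v\in[-1,1]^n$,
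\begin{align}
\EE\|T_k\|_F^2+\EE|T_ku|^2&\lesssim\omega^{10}/n,\label{eq:m1}\\
\EE\|R_k\|^{100}&\lesssim n\,\omega^{100},\label{eq:m2}\\
\EE\langle u,R_kv\rangle^{100}&\lesssim(\omega\sqrt n)^{100},\label{eq:m3}\\
\EE\big(\langle R_su,R_tv\rangle-\delta_{s,t}\langle\one,S^t(u\odot v)\rangle\big)^2&\lesssim n\,\omega^4.\label{eq:m4}
\end{align}
\end{prop}

\subsection{Proof of Theorem \ref{thm:resolvent}}

We apply Proposition \ref{prop:moments} to the vectors $\sqrt n\,\varphi_i/b$ with $\mu_i\neq0$. Note that, by \eqref{eq:frob},
\[
\EE\|T_kP\|_F^2=\sum_i\mu_i^2\,\EE|T_k\varphi_i|^2\lesssim\omega^{12}/n^2 .
\]
By Markov's inequality, with probability at least $1-n^{-1/4}$, all the members of a finite family of nonnegative variables are at most $n^{1/4}$ times the sum of their expectations. We use this five times. There are at most $n^2$ pairs $(i,j)$ in the fourth line below, and $r_0^2\leq d^2$ pairs in the fifth. With probability at least $1-5n^{-1/4}$, for all $k,s,t$ as in the proposition,
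\begin{align*}
\|T_k\|&\lesssim\omega^5n^{-3/8}\leq n^{-1/24},\\
\|T_kP\|&\lesssim\omega^6n^{-7/8}\leq n^{-0.47},\\
\|R_k\|&\lesssim\omega\,n^{1/80}\leq n^{0.08},\\
|\langle\varphi_j,R_k\varphi_i\rangle|&\lesssim b^2\omega\,n^{-1/2+9/400}\leq n^{-0.27}/d&&(\mu_i\mu_j\neq0),\\
|\langle R_s\varphi_i,R_t\varphi_j\rangle-\delta_{s,t}\,a_{ij}(t)|&\lesssim\omega^4n^{-3/8}\leq n^{-0.108}&&(i,j\in[r_0]).
\end{align*}
The rest is deterministic. Let $z\in\Omega$. The first three lines give
\[
\|T(z)\|\leq1/2,\qquad\|T(z)P\|\lesssim n^{-0.47},\qquad\|R(z)\|\lesssim n^{0.08}.
\]
By \eqref{eq:parametrix}, $I-W/z$ is invertible and $G=R(I-T)^{-1}$. Hence $\|G(z)\|\leq2\|R(z)\|\leq n^{1/12}$. Moreover $G-R=GT$, so that
\begin{equation}\label{eq:GR}
\|(G(z)-R(z))P\|\leq n^{-0.38},\qquad|(G(z)-R(z))\varphi_i|\leq n^{-0.38}\quad(i\in[r_0]),
\end{equation}
where the second bound follows from the first because $|\mu_i|>1$.

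The fourth line gives $|\langle\varphi_j,(R(z)-I)\varphi_i\rangle|\lesssim n^{-0.27}/d$ whenever $\mu_i\mu_j\neq0$. By \eqref{eq:frob}, it follows that $\|P(R(z)-I)P\|_F\lesssim n^{-0.27}$. Together with \eqref{eq:GR} and $\|P\|\leq n^{1/15}$, these two bounds prove \eqref{eq:G2} and the second half of \eqref{eq:G1}.

Finally, for real $z,z'\in\Omega$, the fifth line gives
\[
\Big|\langle R(z)\varphi_i,R(z')\varphi_j\rangle-\sum_{s=0}^{K-1}a_{ij}(s)(zz')^{-s}\Big|\lesssim n^{-0.108}.
\]
Replacing $R$ by $G$ costs at most $2n^{1/12-0.38}$ by \eqref{eq:GR}, and the terms $s\geq K$ of $F_{ij}(zz')$ contribute $\lesssim bn^{-4}$. This proves \eqref{eq:G3}.\qed

\section{Counting walks: proof of Proposition \ref{prop:moments}}\label{sec:counting}

\subsection{The counting lemma}

Call a walk \emph{admissible} if its length is at most $K$ and it either has length $0$ or becomes tangle-free when its first vertex is removed. All the walks in $R_k$ and $T_k$, $k\leq K$, are admissible. A tuple of walks is \emph{matched} if every ordered pair used as a step is used at least twice in total. The \emph{weight} of a multigraph $H$ with vertices in $[n]$ is the product $S(H)$ of the $S_{xy}$ over its edges; it is well defined because $S$ is symmetric.

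The entries of $W$ are independent and centered, and $|\EE W_{xy}^p|\leq S_{xy}$ for $p\geq2$ by \eqref{eq:basic}. So for walks $\pi_1,\dots,\pi_m$ with graph $H$,
\begin{equation}\label{eq:expect}
|\EE\,W_{\pi_1}\cdots W_{\pi_m}|\leq
\begin{cases}S(H)&\text{if the tuple is matched,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Let $Z_m(g_0)$ be the sum of $S(H)$ over the matched $m$-tuples of admissible walks whose graph $H$ is connected and has genus at least $g_0$.

\begin{lem}\label{lem:count}
For $1\leq m\leq100$ and $g_0\in\{0,1,2\}$, we have $Z_m(g_0)\lesssim n\,\omega^m(\omega^4/n)^{g_0}$.
\end{lem}

\begin{proof}
The graphs involved have at most $V=m(K+1)$ vertices. We fix the genus $g$, bound the total weight of the possible graphs, and then count the walks in each of them.

\smallskip
\emph{The graphs.} Let $x$ be a leaf of $H$, that is, a vertex of degree one. Its only edge is used at least twice, always in the same direction. So $x$ is the starting point of two walks or the end point of two walks, and $H$ has at most $m$ leaves. A spanning tree of $H$ is obtained by deleting $g$ edges, hence it has at most $m+2g$ leaves. It can thus be grown from one vertex by attaching $m+2g$ paths in succession, some possibly of length $0$.

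There are $n$ choices for the first vertex. For each path we choose the point of attachment $x$ and the length $t$ in at most $V^2$ ways, and the sum of the weights over its other vertices is at most $(S^t\one)(x)\leq\omega$. Each of the $g$ remaining edges has at most $V^2$ positions and weight at most $\omega^2/n$. The total weight of the possible graphs is therefore at most
\begin{equation}\label{eq:graphs}
n\,(V^2\omega)^{m+2g}\,(V^2\omega^2/n)^g .
\end{equation}

\smallskip
\emph{The walks.} Fix $H$ and a spanning tree. A path in $H$ is determined by its first and last vertices and by the set of non-tree edges it uses. Indeed, the symmetric difference of two paths with the same data is a subgraph of the tree with even degrees, hence is empty. So $H$ contains at most $2^gV^2$ paths.

Consider a tangle-free walk, and let $(x_0,\dots,x_p)$ be its longest initial segment which is a path. If the walk continues, then $x_{p+1}=x_q$ for some $q\leq p$, and this step closes a cycle. No later new step may lead to a visited vertex. As long as it repeats old steps, the walk can only turn around the cycle $x_q\to\dots\to x_p\to x_q$. Once it takes a new step, it is at a new vertex, so its next step is also new, and so on until it ends. The walk thus consists of a path, some steps around the cycle, and a second path. It is determined by the two paths, by $q$ and by the number of steps around the cycle.

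It follows that $H$ contains at most $4^gV^6$ tangle-free walks of length at most $K$, and so at most $4^gV^8$ admissible walks.

\smallskip
\emph{Conclusion.} Multiplying \eqref{eq:graphs} by $(4^gV^8)^m$, we obtain
\[
Z_m(g_0)\leq V^{10m}\,n\,\omega^m\sum_{g\geq g_0}\Big(\frac{4^mV^6\omega^4}n\Big)^g .
\]
Since $V\lesssim1$ and $\omega^4\leq n^{4/15}$, the ratio of this geometric series is less than $1/2$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:moments}}

In each case we expand the moment as a sum over tuples of walks, bound the entries of $u$ and $v$ by $1$, and apply \eqref{eq:expect} and Lemma \ref{lem:count}.

\subsubsection*{Claim \eqref{eq:m1}}
Both $\|T_k\|_F^2$ and $|T_ku|^2$ are sums over pairs of tangled admissible walks with a common starting point. The graph of such a pair is connected and has genus at least $2$. Each expectation is thus at most $Z_2(2)\lesssim\omega^{10}/n$.

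\subsubsection*{Claim \eqref{eq:m2}}
We have $\|R_k\|^{100}\leq\tr\,(R_kR_k^*)^{50}$. The trace is a sum over $100$-tuples of walks in which consecutive walks share an endpoint. Its expectation is at most $Z_{100}(0)\lesssim n\omega^{100}$.

\subsubsection*{Claim \eqref{eq:m3}}
Partition the $100$ walks according to the connected components of their graph. There is a bounded number of partitions, each block of a matched tuple is matched, and the weight factorizes over the blocks. A block of size $m\geq2$ contributes at most $Z_m(0)\lesssim n\omega^m\leq(\omega\sqrt n)^m$. A matched block of size one is a walk of length $k\geq1$ which repeats a step. It has genus at least $1$, and so contributes at most $Z_1(1)\lesssim\omega^5\leq\omega\sqrt n$. The claim follows by taking the product over the blocks.

\subsubsection*{Claim \eqref{eq:m4}}
The variable $X=\langle R_su,R_tv\rangle$ is a sum over pairs of tangle-free walks of lengths $s$ and $t$ with a common starting point.

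We begin with its variance. The covariance of $W_{\pi_1}W_{\pi_2}$ and $W_{\pi_3}W_{\pi_4}$ vanishes unless the four walks are matched and their graph $H$ is connected. In that case it is at most $2S(H)$ in absolute value, by \eqref{eq:expect} and $S_{xy}\leq1$. Hence $\operatorname{Var}X\leq2Z_4(0)\lesssim n\omega^4$.

We turn to the mean. Pairs of positive genus contribute at most $Z_2(1)\lesssim\omega^6$ in absolute value. A matched pair of genus $0$ consists of two paths with the same starting point and the same steps, so the two paths are equal. These pairs contribute exactly
\[
\delta_{s,t}\Big(1-\frac dn\Big)^t\sum_{\text{paths }(x_0,\dots,x_t)}S_{x_0x_1}\cdots S_{x_{t-1}x_t}\,u(x_t)v(x_t).
\]
Removing the factor $(1-d/n)^t$ changes this by at most $(td/n)\langle\one,S^t\one\rangle\leq td$. Extending the sum to all walks turns it into $\langle\one,S^t(u\odot v)\rangle$. By Lemma \ref{lem:variance}, the added walks, which visit some vertex twice, contribute at most
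\[
\sum_{0\leq p<q\leq t}\ \sum_{x\in[n]}(S^p\one)(x)\,(S^{q-p})_{xx}\,(S^{t-q}\one)(x)\leq t^2\omega^5 .
\]
Altogether $|\EE X-\delta_{s,t}\langle\one,S^t(u\odot v)\rangle|\lesssim\omega^6$. Since $\omega^{12}\leq n\omega^4$, this proves \eqref{eq:m4} and completes the proof of Proposition \ref{prop:moments}.\qed

\end{document}
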